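\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\begin{document}

\begin{center}
{\Large\bf On braneless warped solutions of the\\[2mm]
Einstein--Yang--Mills equations}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that pure Einstein--Yang--Mills theory with a positive cosmological constant has everywhere regular warped solutions that localize gravity without a brane source or a scalar field. The role of the brane is played by a kink of the gauge field. The solutions exist for every compact irreducible symmetric internal space and every value of the couplings, after one tuning of the cosmological constant. On odd-dimensional spheres they also localize chiral fermions, with no Yukawa coupling. No such solution exists if the gauge field is independent of the non-compact coordinate.
\end{abstract}

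Gravity can be localized on a brane in a non-compact space \cite{rusu}, and extra compact directions carrying a gauge field offer a topological origin for chirality. Extending \cite{hedg}, Randjbar-Daemi and Shaposhnikov \cite{RS} found Einstein--Yang--Mills solutions of this kind with the bulk geometry $AdS\times G/H$. These need a singular brane with tuned tensions. The authors asked whether a regular, braneless solution can approach the same bulk geometry, and gave a mechanical argument suggesting that it cannot. They also showed that the fermion zero modes on their backgrounds are not normalizable unless a Yukawa coupling to a scalar kink is added \cite{rash}. Regular flat branes have been built from scalar fields, exactly in five dimensions \cite{dfgk,cehs} and numerically from Higgs vortices and monopoles in six and seven \cite{gms,roes}. Scalars can be avoided by curving the brane \cite{hmm} or by modifying gravity; see \cite{rev} for a review. We know of no earlier regular solution that does this job with a flat brane and only Einstein gravity and gauge fields.

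In this note we answer the question of \cite{RS} in the affirmative, within the same theory. Its Lagrangian is $R/2\kappa^2-\Lambda-\vec F_{MN}\cdot\vec F^{MN}/4g^2$, the dimension is $D=D_1+D_2+1$ with $D_1\geq3$, and the metric is
\begin{equation}\label{metric}
{\rm d}s^2=e^{A(r)}\eta_{\mu\nu}{\rm d}x^\mu{\rm d}x^\nu
+e^{B(r)}g_{mn}(y){\rm d}y^m{\rm d}y^n+{\rm d}r^2 .
\end{equation}
The internal space $K=G/H$ is an irreducible symmetric space of compact type and dimension $D_2\geq2$, so that $R_{mn}=kg_{mn}$ with $k>0$.

The gauge field is a sum of two parts. The first is the background of \cite{RS}: an $r$-independent Yang--Mills field on $K$ with $g^{pq}\vec F_{mp}\cdot\vec F_{nq}=F^2g_{mn}/D_2$ and constant $F^2>0$. The canonical $H$-connection is an example on every $K$. For the second part, let $j$ be a non-trivial homomorphism of $G$ into the gauge group whose image commutes with the structure group of the first part. Any gauge group containing $H\times G$ will do. Split the Maurer--Cartan form $\theta$ according to $\mathfrak g=\mathfrak h\oplus\mathfrak m$ and put
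\begin{equation}\label{kink}
{\cal A}=j\left(\theta_{\mathfrak h}+w(r)\,\theta_{\mathfrak m}\right).
\end{equation}
This is the kink ansatz studied on a fixed cylinder, without gravity, in \cite{ilpr}. In an orthonormal basis $e_a$ of $\mathfrak m$ its field strength is
\[
{\cal F}_{ra}=w'\,j(e_a),\qquad {\cal F}_{ab}=(w^2-1)\,j([e_a,e_b]).
\]
It is flat at $w=\pm1$, where only the background of \cite{RS} remains.

By Schur's lemma $j(e_a)\cdot j(e_b)=N\delta_{ab}$ with $N>0$, and on a symmetric space $\sum_a[e_a,[e_a,e_b]]=-ke_b$. Invariance of the scalar product then gives
\[
\sum_c{\cal F}_{ac}\cdot{\cal F}_{bc}=Nk(1-w^2)^2\delta_{ab},\qquad \sum_a{\cal F}_{ra}\cdot{\cal F}_{ba}=0 .
\]
The stress tensor has no cross terms between the two parts, because the semisimple algebra $j(\mathfrak g)$ is orthogonal to everything that commutes with it. Define
\begin{gather*}
\lambda=\kappa^2\Lambda,\qquad q=\frac{\kappa^2F^2}{4g^2},\qquad
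\epsilon=\frac{\kappa^2ND_2}{2g^2},\qquad Q(w)=q+\frac{\epsilon k}{2}(1-w^2)^2,\\
M=Q(w)\,e^{-2B},\qquad E=\epsilon\,w'^2e^{-B}.
\end{gather*}
The $\mu\nu$ and $mn$ Ricci equations, the $rr$ constraint and the Yang--Mills equation become
\begin{align}
&A''+\frac{D_1}{2}A'^2+\frac{D_2}{2}A'B'=\frac{4(M+E-\lambda)}{D-2},\label{eA}\\
&B''+\frac{D_2}{2}B'^2+\frac{D_1}{2}A'B'=\frac{4(M+E-\lambda)}{D-2}-\frac{8M+4E}{D_2}+2ke^{-B},\label{eB}\\
&D_1(D_1-1)A'^2+2D_1D_2A'B'+D_2(D_2-1)B'^2=8(E-M-\lambda)+4D_2ke^{-B},\label{eC}\\
&P'=k\,e^{(D_1A+(D_2-4)B)/2}\,w(w^2-1),\qquad P\equiv e^{(D_1A+(D_2-2)B)/2}\,w'.\label{ew}
\end{align}
All other components hold identically.\footnote{For $w=\pm1$ these are the equations of \cite{RS}, except that eq.~(5) there is printed with $k$ in place of $2k$ and $2D-D_1-4$ in place of $2D-D_2-4$.}

By a \emph{regular wall} we mean a smooth solution on $-\infty<r<\infty$ for which, as $r\to\pm\infty$, the functions $B$ and $w$ have finite limits, $B',w'\to0$, and $A'\to\mp2/L_\pm$ with $0<L_\pm<\infty$. No reflection symmetry is assumed. Our result is the following.

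\medskip
\noindent\emph{There is no regular wall with constant $w$. On the other hand, for every $K$, every $D_1\geq3$ and all $q,\epsilon>0$ there is a number $\lambda_*$ with
\begin{equation}\label{window}
\lambda_0\equiv\frac{D_2^2k^2}{16q+8\epsilon k}\;<\;\lambda_*\;<\;\frac{D_2^2k^2}{16q}\equiv\lambda_1
\end{equation}
such that for $\lambda=\lambda_*$ eqs.~(\ref{eA})--(\ref{ew}) have a real analytic regular wall. In it $A$ and $B$ are even, $w$ is odd and increases from $-1$ to $1$, and the solution $AdS_{D_1+1}\times K$ of \cite{RS} is approached exponentially at both ends. There is no regular wall for $\lambda\leq0$ or for $\lambda>\lambda_*$.}
\medskip

For the proof we use the variables of the $(D_1+1)$-dimensional Einstein frame, as is customary for scalar walls \cite{dfgk}. Put
\[
\nu=\frac{D_2}{D_1-1},\qquad \gamma=\frac{D_1}{D_1-1},\qquad c=\frac{\nu(D-2)}{4},\qquad {\rm d}t=e^{\nu B/2}{\rm d}r,
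\]
denote $t$-derivatives by dots, and let $W=-\frac12[(D_1-1)\dot A+D_2\dot B]$. Regard $\phi=(B,w)$ as the position of a particle, with metric and potential
\begin{equation}\label{pot}
|\dot\phi|^2=c\dot B^2+2\epsilon e^{-B}\dot w^2,\qquad
V=e^{-\nu B}\Big(\lambda-\frac{D_2k}{2}e^{-B}+Q(w)e^{-2B}\Big).
\end{equation}
This metric is that of a hyperbolic plane, so it is complete. The field equations are equivalent to
\begin{align}
&\dot W=\tfrac12|\dot\phi|^2+V+\tfrac{\gamma}{2}W^2,\label{R1}\\
&\nabla_t\dot\phi=\gamma W\dot\phi+\nabla V,\label{R2}\\
&h\equiv\tfrac12|\dot\phi|^2-V-\tfrac{\gamma}{2}W^2=0.\label{R3}
\end{align}
Indeed, (\ref{R3}) is (\ref{eC}), and the two components of (\ref{R2}) are (\ref{eB}) and (\ref{ew}). The sum of (\ref{eA}) and $\nu$ times (\ref{eB}) reads $\dot W=2V+\gamma W^2$, which is (\ref{R1}) when $h=0$. If only (\ref{R1}) and (\ref{R2}) are imposed, one has
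\begin{equation}\label{hdot}
\dot W=|\dot\phi|^2-h,\qquad \dot h=\gamma Wh .
\end{equation}

Two facts about regular walls follow at once. At each end $\phi$ tends to a critical point of $V$ with $V=-\gamma W^2/2<0$. Also $A$ has a maximum, and there (\ref{eA}) gives $\lambda\geq M+E$. For $q>0$ this excludes $\lambda\leq0$, in line with \cite{mn}. We now treat constant and varying $w$ in turn.

\medskip
{\bf (i) $w=const$.} Here we may allow any constant $Q\geq0$ and any sign of $k$, so that Ricci-flat $K$ is covered too. Write $x=e^{-B}$. Since $\lambda\geq0$, a critical point of $V$ with $V<0$ requires $k>0$ and $Q>0$, and then $\lambda\geq M>0$. The set $V\leq0$ is therefore a compact interval. The potential has a minimum $B_*$ inside it and a maximum between it and $x=0$. These exhaust the roots of the quadratic polynomial $x^{1-\nu}\partial_xV$. Hence the minimum is non-degenerate, and $\partial_BV$ has the sign of $B-B_*$ wherever $V\leq0$.

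A regular wall thus has $B\to B_*$ at both ends. If $B$ is not constant, it has a maximum above $B_*$ or a minimum below $B_*$. At that point $\dot\phi=0$, so $V\leq0$ by (\ref{R3}), and $c\ddot B=\partial_BV$ has the wrong sign for such an extremum. If $B$ is constant then so is $W$, by (\ref{hdot}), whereas $W$ must change sign. So there is no regular wall. This proves what was expected in \cite{RS} for their ansatz, without their $Z_2$ assumption.

\medskip
{\bf (ii) $w\neq const$.} We obtain $\lambda_*$ by maximizing an eigenvalue. That the warp factor is the ground state of a Schr\"odinger operator was emphasized by Douglas \cite{doug}, and the eigenvalue is a relative of Perelman's functional \cite{perel}. We are also guided by the known fact that static walls occur at the threshold of vacuum decay, see e.g.\ \cite{esp}. Because $V\to0$ as $B\to+\infty$, the main difficulty is to prevent $K$ from decompactifying.

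The following properties of (\ref{pot}) will be used. At $\lambda=\lambda_0$ the set ${\cal C}=\{V\leq0\}$ is compact, and $V$ has a negative minimum, which we call $-\bar V$. We set $\bar W=(2\bar V/\gamma)^{1/2}$. For $\lambda\geq\lambda_0$ we then have $V\geq-\bar V$ and $\{V\leq0\}\subset{\cal C}$, and $V\to+\infty$ as $B\to-\infty$, uniformly in $w$ and $\lambda$. For $\lambda>\lambda_0$ the potential is positive on the line $w=0$. By the analysis in (i), it then has critical points with $V<0$ only if $\lambda<\lambda_1$, and these are the two non-degenerate minima $\phi_\pm=(B_*,\pm1)$.

\medskip
\emph{The eigenvalue.} A \emph{path} will mean a map $\phi:[0,T]\to\mathbb R^2$ of Sobolev class $H^1$ with $w(0)=0$. With $U=\frac12|\dot\phi|^2+V|_{\lambda=0}$, define
\begin{equation}\label{mu}
\mu(\phi)=\min_{u\in H^1,\,u\neq0}
\frac{\int_0^T\big(\frac2\gamma\dot u^2-Uu^2\big){\rm d}t}{\int_0^Te^{-\nu B}u^2\,{\rm d}t},
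\qquad \lambda_T=\sup_\phi\mu(\phi),\qquad \lambda_*=\sup_{T>0}\lambda_T .
\end{equation}
Thus $\mu$ is the lowest Neumann eigenvalue of a Sturm--Liouville problem with integrable coefficients. It is simple, and its eigenfunction $u$ is positive. The function $W=-2\dot u/\gamma u$ solves (\ref{R1}) with $\lambda=\mu(\phi)$ and $W(0)=W(T)=0$. The trial function $u=1$ shows that $\lambda_*\leq\lambda_1$.

Now let $W$ solve (\ref{R1}) along a path for some $\lambda$, with $W(0)=0$. Integration by parts gives, for any $u$,
\[
\int_0^T\Big(\frac2\gamma\dot u^2-(U+\lambda e^{-\nu B})u^2\Big){\rm d}t
=-W(T)u(T)^2+\frac2\gamma\int_0^T\Big(\dot u+\frac\gamma2Wu\Big)^2{\rm d}t .
\]
Taking $u$ to be the eigenfunction, we obtain the test
\begin{equation}\label{test}
W(T)<0\quad\Longrightarrow\quad\lambda_T>\lambda .
\end{equation}

Apply it with $\lambda=\lambda_0$ to the path $e^{-B}=x_0\equiv D_2k/4Q(0)$, $w=\delta\sin(\pi t/2T)$. On this path $V=\frac12\epsilon kx_0^{\nu+2}(w^4-2w^2)$, so for small $\delta$
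\[
W(T)=\frac12\,\epsilon x_0T\delta^2\Big(\frac{\pi^2}{4T^2}-kx_0^{\nu+1}\Big)+O(\delta^4).
\]
Hence $\lambda_T>\lambda_0$ for all large $T$.

\medskip
\emph{The maximizing path.} Fix any $T$ with $\lambda_T>\lambda_0$ and take a maximizing sequence with $\mu\geq\lambda_0$. Replacing $w$ by $\min(|w|,1)$ does not increase $U$, so we may assume $0\leq w\leq1$. The trial function $u=1$ gives $\int_0^T(\frac12|\dot\phi|^2+V|_{\lambda_0}){\rm d}t\leq0$. Each path therefore meets ${\cal C}$ and has $\int_0^T|\dot\phi|^2{\rm d}t\leq2\bar VT$. By completeness the paths stay in one compact set, and a subsequence converges uniformly and weakly in $H^1$. For each fixed $u$ the quotient in (\ref{mu}) is upper semicontinuous under this convergence. So is its minimum over $u$, and the limit path attains $\lambda_T$.

First order perturbation theory for the simple eigenvalue $\mu$ shows that this path is a stationary point of $\int_0^Tu^2(\frac12|\dot\phi|^2+V){\rm d}t$, with $u$ and $\lambda=\lambda_T$ held fixed. The Euler--Lagrange equation $\nabla_t(u^2\dot\phi)=u^2\nabla V$ is (\ref{R2}). Together with the natural boundary conditions, we get a smooth solution of (\ref{R1}) and (\ref{R2}) with
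\begin{equation}\label{bc}
w(0)=\dot B(0)=W(0)=0,\qquad \dot\phi(T)=0,\qquad W(T)=0 .
\end{equation}

The constraint (\ref{R3}) does not hold yet. The path is not constant, since constant paths have $\mu\leq\lambda_0$. By (\ref{hdot}), $h$ has a fixed sign and $\int h\,{\rm d}t=\int|\dot\phi|^2{\rm d}t>0$. Thus $h>0$ and $V(\phi(T))=-h(T)<0$. If we prolong the path by keeping $\phi$ at rest, (\ref{R1}) makes $W$ negative at all later times. By (\ref{test}),
\begin{equation}\label{mono}
\lambda_S>\lambda_T\quad\hbox{whenever } S>T \hbox{ and } \lambda_T>\lambda_0 .
\end{equation}
In particular $\lambda_T\to\lambda_*>\lambda_0$ as $T\to\infty$.

\medskip
\emph{Bounds independent of $T$.} If $W(S)<0$ for some $S<T$, then (\ref{test}) gives $\lambda_S>\lambda_T$, against (\ref{mono}). If $W$ ever exceeded $\bar W$ it could not return to zero, because $\dot W\geq\frac\gamma2(W^2-\bar W^2)$. Since $W\geq0$, the function $h$ is non-decreasing. Using also the integral of (\ref{R1}), we have for $S\leq T$
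\begin{equation}\label{bounds}
0\leq W\leq\bar W,\qquad 0<h\leq\bar V,\qquad
\int_0^S\Big(\frac12|\dot\phi|^2+V\Big){\rm d}t\leq\bar W .
\end{equation}
It remains to bound $B(0)$. Take $T\geq1$. By the last inequality, $\int_0^1|\dot\phi|^2{\rm d}t\leq2(\bar W+\bar V)$ and $V\leq\bar W$ somewhere on $[0,1]$. As $V\to\infty$ for $B\to-\infty$, this bounds $B(0)$ from below.

For the upper bound, define $B_1$ by $D_2ke^{-B_1}=\lambda_0$, so that $2V\geq\lambda_0e^{-\nu B}$ for $B\geq B_1$. Suppose that $B(0)>B_1+1$. The path ends where $V<0$, so there are first times $t_1<t_2$ at which $B=B(0)-1$ and $B=B_1$. On $[0,t_2]$, eq.~(\ref{R1}) implies
\[
\dot W\geq|\dot\phi|\sqrt{2V+\gamma W^2}\geq\sqrt c\,|\dot B|\sqrt{\lambda_0e^{-\nu B}+\gamma W^2}.
\]
Keeping only the first term under the root on $[0,t_1]$ gives $W(t_1)\geq\sqrt{c\lambda_0}\,e^{-\nu B(0)/2}$. Keeping only the second on $[t_1,t_2]$ then gives
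\begin{equation}\label{key}
\bar W\geq W(t_2)\geq\sqrt{c\lambda_0}\,
\exp\Big[\Big(\sqrt{c\gamma}-\frac\nu2\Big)B(0)-\sqrt{c\gamma}\,(B_1+1)\Big].
\end{equation}
Now $4c\gamma/\nu^2=D_1(D-2)/D_2>1$, so the coefficient of $B(0)$ is positive and $B(0)$ is bounded from above. Gravitational backreaction, the $W^2$ term in (\ref{R1}), is what prevents decompactification.

\medskip
\emph{The limit $T\to\infty$.} On each fixed interval $[0,S]$ the functions $\phi$, $\dot\phi$ and $W$ are now bounded uniformly in $T$. A subsequence converges, with derivatives, to a solution of (\ref{R1}) and (\ref{R2}) on $[0,\infty)$ with $\lambda=\lambda_*$. It obeys the initial conditions in (\ref{bc}) and has $0\leq w\leq1$, $0\leq W\leq\bar W$ and $h\geq0$.

We claim that $2V+\gamma W^2\geq0$ along it. Otherwise, stop the path at a point where this quantity is negative. Then (\ref{R1}) drives $W$ to $-(-2V/\gamma)^{1/2}<0$, and (\ref{test}) gives $\lambda_S>\lambda_*$ for large $S$, which is absurd. It follows that
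\[
\dot W=h+2V+\gamma W^2\geq h(t)\geq h(0).
\]
Since $W$ is bounded, $h(0)=0$, and so $h\equiv0$. All the field equations now hold, and
\begin{equation}\label{final}
\dot W=|\dot\phi|^2=2V+\gamma W^2 .
\end{equation}

We have $\dot W(0)=2V(\phi(0))>0$, because $\lambda_*>\lambda_0$. So $W$ increases to a limit $W_\infty>0$, and $\int_t^{t+1}|\dot\phi|^2\to0$ as $t\to\infty$. Consequently the diameter of $\phi([t,t+1])$ tends to zero, and by (\ref{final}) this set contains a point where $V$ is close to $-\gamma W_\infty^2/2$. Therefore $\phi$ is bounded, $V\to-\gamma W_\infty^2/2$, and $\dot\phi\to0$. By (\ref{R2}), every limit point of $\phi$ is a critical point of $V$, with $V<0$ and $w\geq0$. Hence $\lambda_*<\lambda_1$ and $\phi\to\phi_+$.

Linearize (\ref{R2}) and $\dot W=2V+\gamma W^2$ at this rest point. The exponents are $2\gamma W_\infty$ and the roots of $s^2-\gamma W_\infty s-m^2=0$, where $m^2>0$ runs over the eigenvalues of the Hessian of $V$. All are real and non-zero, so the convergence is exponential.

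Both the equations and the initial data are invariant under $(t,w,W)\to(-t,-w,-W)$. The solution thus continues analytically to $t<0$, with $A,B$ even and $w$ odd. As $B$ is bounded, $r$ covers the whole line, and
\begin{equation}\label{asym}
A=-\frac{2|r|}{L}+const+o(1),\qquad \frac1L=\frac{W_\infty e^{\nu B_*/2}}{D_1-1}.
\end{equation}
Finally, by (\ref{ew}), $P$ is non-increasing for $r>0$ and tends to zero. So $w'\geq0$, and by analyticity $w$ is strictly increasing. This is the required wall.

\medskip
\emph{No wall above $\lambda_*$.} Consider any regular wall. The limits of $w$ lie in $\{0,\pm1\}$, and (\ref{ew}) forbids a maximum with $w>1$ or a minimum with $w<-1$. Thus $|w|\leq1$. If $w$ had no zero, $P$ would be monotonic and vanish at both ends, and we would be in case (i). So we may assume $w(0)=0$ and, reflecting $t$ if necessary, $W\geq0$ for $t\geq0$.

Suppose that $\lambda>\lambda_*$. Let $\tilde W$ solve (\ref{R1}) along the same path with parameter $\lambda_*$ and $\tilde W(0)=0$. By (\ref{test}), $\tilde W\geq0$ as long as it exists. The difference $\Delta=W-\tilde W$ obeys
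\[
\dot\Delta=(\lambda-\lambda_*)e^{-\nu B}+\tfrac\gamma2(W+\tilde W)\Delta,\qquad\Delta(0)\geq0 .
\]
So $0\leq\tilde W\leq W$ for all $t\geq0$, and $\Delta$ grows at least linearly. This is impossible, since $W$ is bounded. The proof of the result is complete.

\medskip
The solutions in (ii) have bounded curvature. They localize gravity, because by (\ref{asym}) the effective Planck mass is finite:
\begin{equation}
M_P^{D_1-2}=\frac{{\rm vol}(K)}{\kappa^2}\int_{-\infty}^{\infty}e^{((D_1-2)A+D_2B)/2}\,{\rm d}r<\infty .
\end{equation}
Transverse traceless perturbations along the wall obey the massless scalar wave equation of the metric (\ref{metric}) \cite{cehs,be}. Their squared masses are thus non-negative, and the constant mode is a normalizable massless graviton.

One may also ask, as in \cite{RS}, for $r$ to be a radial coordinate. Let $K$ be the unit sphere and the gauge group $O(D_2)\times O(D_2+1)$, and take the Levi-Civita connection as the first part of the gauge field. The second part is the connection
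\[
\nabla_X(v,f)=\big(\nabla_Xv+wfX,\;Xf-w\,g_{mn}X^mv^n\big)
\]
on $TK\oplus\mathbb R$. The map $(r,y)\to(-r,-y)$, accompanied by $f\to-f$, has no fixed points and preserves the solution, since $w$ is odd. The quotient is a smooth braneless solution with $0\leq r<\infty$ and a single end. At $r=0$ the sphere is folded onto $\mathbb{RP}^{D_2}$.

We return to the two-ended wall and show that it localizes chiral fermions. Let $D_1$ be even and $K$ an odd-dimensional spin manifold. Consider a massless Weyl fermion coupled only to the second part (\ref{kink}) of the gauge field. Put ${\rm d}\rho=e^{-B/2}{\rm d}r$ and
\[
\Psi=e^{-(D_1A+D_2B)/4}\,\psi(x)\otimes\chi(\rho,y).
\]
Then $\psi$ is massless when $\chi$ is a zero mode of the twisted Dirac operator on the cylinder ${\rm d}\rho^2+g_{mn}{\rm d}y^m{\rm d}y^n$. The Weyl condition ties the chirality of $\psi$ to that of $\chi$. The coefficient of the kinetic term of $\psi$ is
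\begin{equation}\label{norm}
\int e^{(B-A)/2}|\chi|^2\sqrt{\det g_{mn}}\;{\rm d}\rho\,{\rm d}^{D_2}y .
\end{equation}
The weight grows like $e^{\ell|\rho|}$ with $\ell=e^{B_*/2}/L$. In \cite{rash} $\chi$ is independent of $\rho$, which is why the integral diverges there. Eliminating $M$ between the asymptotic forms of (\ref{eA}) and (\ref{eB}), we find
\[
4\lambda e^{B_*}=D_2k-D_1(2D-D_2-4)\,\ell^2 .
\]
Since $\lambda>0$, this implies $\ell^2<k$.

At $w=\pm1$ the connection (\ref{kink}) is flat. By the Lichnerowicz formula, the limiting Dirac operators on $K$ have no eigenvalue of modulus less than $\sigma_0=\frac12\sqrt{D_2k}$. A Dirac operator on a cylinder that converges exponentially to such limits is Fredholm. Its index is unchanged by deformations that fix the limits, and its $L^2$ zero modes are $O(e^{-\sigma|\rho|})$ for every $\sigma<\sigma_0$ \cite{aps}. As $2\sigma_0>\ell$, the modes with finite norm (\ref{norm}) are exactly the $L^2$ zero modes, for all values of the couplings. The net number of localized chiral fermions is therefore the index on the cylinder.

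For the unit sphere, with $G={\rm Spin}(D_2+1)$, we compute the index by deforming $w$ to $\tanh\rho$. The substitution $\cos\vartheta=-\tanh\rho$ maps the cylinder conformally onto $S^{D_2+1}$ with its poles removed, and (\ref{kink}) becomes the spin connection of this sphere. Multiplication by $(\cosh\rho)^{D_2/2}$ identifies the $L^2$ zero modes with the smooth ones on $S^{D_2+1}$. Indeed, the rescaled modes grow more slowly at the poles than the Green function, so the singularities are removable.

For the two half-spinor representations of $G$, the indices add up to the signature $0$ and differ by the Euler number $2$. Each of them thus gives one net chiral family. The smallest example with $D_1=4$ has $D=8$, $K=S^3$ and gauge group $SU(2)\times SU(2)$. One factor carries the spin connection of $S^3$. The other carries the wall, which has unit instanton number on $\mathbb R\times S^3$. A fermion of spin $s$ under this second factor yields $\frac23s(s+1)(2s+1)$ net chiral families. This is the number obtained in \cite{RS,rash} from $K=S^4$ in $D=9$, where a singular brane and a scalar kink were both needed.

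To conclude, the brane of \cite{RS} can be replaced by a smooth configuration of the gauge field itself, provided that this field depends on $r$ and the cosmological constant is positive. The same configuration binds the graviton and chiral fermions, and the only tuning is $\kappa^2\Lambda=\lambda_*$. We have not proved uniqueness, and we make no claim of stability outside the spin-two sector. In particular, non-flat Yang--Mills fields on $S^3$ and on $S^{D_2}$ with $D_2\geq5$ have negative modes \cite{bl}. A realistic chiral model will probably need another choice of $K$, for which the existence result above is available.

\begin{thebibliography}{99}
\bibitem{rusu} L.~Randall and R.~Sundrum, Phys.\ Rev.\ Lett.\ {\bf 83} (1999) 4690.
\bibitem{hedg} T.~Gherghetta, E.~Roessl and M.~Shaposhnikov, hep-th/0006251.
\bibitem{RS} S.~Randjbar-Daemi and M.~Shaposhnikov, \emph{On some new warped brane world solutions in higher dimensions}, hep-th/0008087.
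\bibitem{rash} S.~Randjbar-Daemi and M.~Shaposhnikov, \emph{Fermion zero-modes on brane-worlds}, hep-th/0008079.
\bibitem{dfgk} O.~DeWolfe, D.~Z.~Freedman, S.~S.~Gubser and A.~Karch, hep-th/9909134; M.~Gremm, hep-th/9912060.
\bibitem{cehs} C.~Cs\'aki, J.~Erlich, T.~J.~Hollowood and Y.~Shirman, hep-th/0001033.
\bibitem{gms} M.~Giovannini, H.~Meyer and M.~Shaposhnikov, hep-th/0104118.
\bibitem{roes} E.~Roessl and M.~Shaposhnikov, hep-th/0205320.
\bibitem{hmm} A.~Herrera-Aguilar, D.~Malag\'on-Morej\'on and R.~R.~Mora-Luna, arXiv:1009.1684.
\bibitem{rev} V.~Dzhunushaliev, V.~Folomeev and M.~Minamitsuji, arXiv:0904.1775.
\bibitem{ilpr} T.~A.~Ivanova, O.~Lechtenfeld, A.~D.~Popov and T.~Rahn, arXiv:0904.0654.
\bibitem{mn} J.~Maldacena and C.~N\'u\~nez, hep-th/0007018.
\bibitem{doug} M.~R.~Douglas, arXiv:0911.3378.
\bibitem{perel} G.~Perelman, math/0211159.
\bibitem{esp} J.~R.~Espinosa, arXiv:2005.09548.
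\bibitem{be} C.~Bachas and J.~Estes, arXiv:1103.2800.
\bibitem{aps} M.~F.~Atiyah, V.~K.~Patodi and I.~M.~Singer, Math.\ Proc.\ Cambridge Phil.\ Soc.\ {\bf 77} (1975) 43; R.~B.~Lockhart and R.~C.~McOwen, Ann.\ Scuola Norm.\ Sup.\ Pisa {\bf 12} (1985) 409.
\bibitem{bl} J.-P.~Bourguignon and H.~B.~Lawson, Commun.\ Math.\ Phys.\ {\bf 79} (1981) 189.
\end{thebibliography}

\end{document}
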